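# All instantons on the Connes–Landi four-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the deformed ADHM construction on $S^4_\theta$ is complete. This holds for every real $\theta$, every rank and charge, and for families parametrised by an arbitrary unital C\*-algebra. We identify the moduli spaces and construct universal families. For $\theta\notin\mathbb Z$ there are $U(1)$ instantons of every positive charge, the charge one $U(2)$ moduli space has a boundary, and the family of Landi, Pagani, Reina and van Suijlekom is not universal.

## 1. Introduction

### 1.1 Previous results

Landi, Pagani, Reina and van Suijlekom [LPRS] constructed a family of instantons of rank two and charge one on the sphere $S^4_\theta$ of [CL], parametrised by the quantum quotient $\mathrm{SL}_\theta(2,\mathbb H)/\mathrm{Sp}_\theta(2)$. They left open whether it is universal. The strongest later results that I know are the following.

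* Brain and Landi [BL1, BL2], and Brain [Br] in a C\*-algebraic setting, constructed families of every charge by deforming the ADHM construction [ADHM]. Brain and van Suijlekom [BS] gave explicit deformed ADHM equations, and state that they do not claim that all instantons arise in this way.
* Brain, Landi and van Suijlekom [BLS] used deformation theory to obtain a manifold structure of dimension $8k-3$ on the $U(2)$ moduli space. This does not identify the space. Theorem B(c) shows that their statement must be restricted to irreducible instantons.
* Cirio, Landi and Szabo [CLS] showed that stable solutions of (1) below classify framed torsion-free sheaves on a noncommutative projective plane. They also built connections on a different noncommutative sphere. Kapustin, Kuznetsov and Orlov [KKO, §9] conjectured completeness for a related $q$-deformation of $\mathbb R^4$.
* Peterka [Pe] found nontrivial projective modules of rank one for irrational $\theta$.

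What is new here is the converse of these constructions: every solution of the self-duality equation on $S^4_\theta$, and every C\*-algebraic family of solutions, comes from essentially unique ADHM data.

### 1.2 Definitions

Write $S^4=\mathbb C^2\cup\{\infty\}$, $r=|z|$, $z_1=x_1+ix_2$, $z_2=x_3+ix_4$, and
$$x=x(z)=\begin{pmatrix}z_1&-\bar z_2\\ z_2&\bar z_1\end{pmatrix}=\sum_{\mu=1}^4x_\mu e_\mu .$$
Orient $S^4$ so that $dx\wedge dx^*$ is self-dual.

Let $\lambda=e^{2\pi i\theta}$. Let $A_\theta$ be the universal C\*-algebra generated by unitaries with $U_2U_1=\lambda U_1U_2$. The torus $\mathbb T^2$ acts by $tz=(t_1z_1,t_2z_2)$ and $\gamma_t(U_j)=t_jU_j$. For a unital C\*-algebra $C$ put
$$\Omega_C=\{\omega\in\Omega(S^4;\,C\otimes A_\theta):\ t^*\omega=\gamma_t\omega\ \text{ for all }t\},$$
where forms are smooth in norm. The differential and the Hodge star act on the form part. For $C=\mathbb C$ this is the Connes–Dubois-Violette description [CD] of the smooth forms on $S^4_\theta$. In general $\Omega_C$ is a completion of $C\otimes\Omega(S^4_\theta)$.

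Put $Z_j=z_jU_j$. The generators of the sphere used in [LPRS] are
$$\alpha=\frac{2Z_1}{1+r^2},\qquad \beta=\frac{-2Z_2^*}{1+r^2},\qquad \frac{1-r^2}{1+r^2}.$$

A **$C$-family of instantons** is a projection $p\in M_N(\Omega^0_C)$ with a connection $\nabla=p\,d+\omega$ of self-dual curvature, where $\omega=p\omega p=-\omega^*\in M_N(\Omega_C^1)$. Morphisms are matrices $g=p'gp$ over $\Omega_C^0$ with $\nabla'g=g\nabla$. Gauge equivalences are unitary morphisms.

An **instanton** is a $\mathbb C$-family. Its rank is the rank of the scalar matrix $p(\infty)$. Its charge is the pairing of $[p]\in K_0$ with the fundamental class, which is $0$ on free modules and $1$ on the basic projection [CL]. It is irreducible if its endomorphisms are scalars.

From now on, *module* means finitely generated projective Hilbert module. Module maps between these are automatically bounded and adjointable.

A **$\lambda$-datum over $C$** consists of $C$-modules $V,W$ and maps $B_1,B_2:V\to V$, $I:W\to V$, $J:V\to W$ such that
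$$B_1B_2-\lambda B_2B_1+IJ=0,\tag{1}$$
$$[B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J=0.\tag{2}$$
It is **regular** if $G_m=\sum_{|w|\le m}w^*J^*Jw$ is invertible for some $m$. Here $w$ runs over the words in $B_1,B_2$, including the empty word. Morphisms are pairs $(g_V,g_W)$ intertwining the four maps and their adjoints.

To a regular datum $\mathbf a$ we attach
$$\Delta_{\mathbf a}=\begin{pmatrix}Z_1-B_1&\bar\lambda B_2^*-Z_2^*\\ Z_2-B_2&\bar\lambda Z_1^*-B_1^*\\ J&I^*\end{pmatrix},\qquad P_{\mathbf a}=1-\Delta_{\mathbf a}(\Delta_{\mathbf a}^*\Delta_{\mathbf a})^{-1}\Delta_{\mathbf a}^*.\tag{3}$$
The *basic datum* is $V=\mathbb C$, $W=\mathbb C^2$, $B_j=0$, $(J,I^*)=1$. It gives the basic projection $p_0$ of [LPRS], conjugated by $\operatorname{diag}(1,e^{-\pi i\theta},-1,-1)$.

### 1.3 Results

**Theorem A (completeness).** *For every $\theta\in\mathbb R$ and every unital C\*-algebra $C$, the assignment $\mathbf a\mapsto(P_{\mathbf a},P_{\mathbf a}d)$ is an equivalence of categories, compatible with adjoints, from regular $\lambda$-data over $C$ to $C$-families of instantons on $S^4_\theta$.*

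*In particular, every family is gauge equivalent to one given by (3), and its datum is unique up to unitary isomorphism. For $C=\mathbb C$, the rank is $\dim W$ and the charge is $\dim V$.*

Let $\mathcal M_\theta(n,k)$ be the space of gauge classes of instantons of rank $n$ and charge $k$. It carries the quotient of the $C^\infty$ topology on pairs $(p,\omega)$. Define $\mathcal M^{\rm fr}_\theta(n,k)$ in the same way, adding a framing, that is, an orthonormal basis of the range of $p(\infty)$.

Call a quadruple of complex matrices $(B_1,B_2,I,J)$ *costable* if no nonzero $B_1,B_2$-invariant subspace lies in $\ker J$. Call it *stable* if no proper invariant subspace contains $\operatorname{im}I$. Let $\mathcal Y$ be the set of stable and costable solutions of (1) with $V=\mathbb C^k$ and $W=\mathbb C^n$.

**Theorem B (moduli spaces).** *Let $n,k\ge1$.*

*(a) $\mathcal M_\theta^{\rm fr}(n,k)\cong\mathcal Y/GL_k(\mathbb C)$. When nonempty, this is a Kähler manifold of complex dimension $2nk$.*

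*(b) Irreducible instantons exist if and only if $2\le n\le2k$, or $n=1$ and $\theta\notin\mathbb Z$. They form an open subset of $\mathcal M_\theta(n,k)$, which is a manifold of dimension $4nk-n^2+1$.*

*(c) There is a homeomorphism*
$$\mathcal M_\theta(2,1)\cong\{(b_1,b_2,s)\in\mathbb C^2\times(0,\infty):\ s\ge2|\sin\pi\theta|\,|b_1b_2|\}.$$
*For $\theta\notin\mathbb Z$ this is a five-manifold with boundary $(\mathbb C^*)^2$. The boundary consists exactly of the reducible instantons.*

*(d) If $\lambda^d\ne1$ for $1\le d\le k$, then*
$$\mathcal M_\theta(1,k)\cong\{(X,Y)\in GL_k(\mathbb C)^2:\operatorname{rank}(XY-\lambda YX)=1\}/GL_k(\mathbb C).$$

The variety in (d) is the phase space of the complex trigonometric Ruijsenaars–Schneider system [FR, Ob].

**Theorem C (universality).**

*(a) If $\theta\notin\mathbb Z$, the family of [LPRS] is not universal. Every instanton obtained from it by a \*-character of its parameter algebra has $b_1b_2=0$.*

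*(b) There are explicit finitely generated unital C\*-algebras $\mathcal U_m$ and $\mathcal U_m$-families $\mathcal E_m$ with the following property. Every family over any unital C\*-algebra $C$ is, for all large $m$, gauge equivalent to the image of $\mathcal E_m$ under a unital \*-homomorphism $\mathcal U_m\to C$. No single unital C\*-algebra suffices.*

**Method.** We regard a family as a torus-equivariant instanton on the ordinary sphere, whose fibres are modules over $C\otimes A_\theta$. We prove the ADHM theorem with coefficients in any unital C\*-algebra, and then take torus invariants.

The inverse construction by harmonic spinors, and the quaternionic calculations in §3, follow Nahm and Corrigan–Goddard [CG]. Dimension counts are unavailable over a C\*-algebra. They are replaced by Steps 5 and 6 of §3.2 and the last argument of §3.3.

## 2. Preliminaries

In §§2–3, $D$ is any unital C\*-algebra. A *$D$-instanton* is a pair $(p,\nabla)$ as above, with entries in $\Omega(S^4;D)$ and no equivariance condition. Its fibres are $E_z=p(z)D^N$.

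We write $\operatorname{tr}$ for the partial trace over $\mathbb C^2$. For $m\in M_2(\mathbb C)$,
$$e_\mu^*e_\nu+e_\nu^*e_\mu=2\delta_{\mu\nu},\qquad \sum_\mu e_\mu e_\nu^*e_\mu=-2e_\nu,$$
$$\sum_\mu e_\mu me_\mu^*=\sum_\mu e_\mu^*me_\mu=2\operatorname{tr}m,\qquad\sum_\mu\operatorname{tr}(e_\mu^*m)e_\mu=2m.$$
We use these identities without comment. A two-form $F$ is self-dual exactly when $\sum F_{\mu\nu}\otimes e_\mu^*e_\nu=0$.

### 2.1 Regularity

Given any four maps $B_1,B_2,I,J$ over $D$, let $\Delta$ be the matrix (3) with $\lambda=1$ and $Z_j=z_j$. Put $K=(V\otimes\mathbb C^2)\oplus W$, and let $b$ be the inclusion of the first summand. Then
$$\Delta=a+bx,\qquad Y:=b^*\Delta=\sum_\nu Y_\nu\otimes e_\nu,\qquad \partial_\mu(\Delta^*\Delta)=2Y_\mu\otimes1.\tag{4}$$
Here $a$ is constant and $Y_\nu=x_\nu-T_\nu$, where the self-adjoint operators $T_\nu$ are the real and imaginary parts of $B_1,B_2$.

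Equations (1) and (2) with $\lambda=1$ say exactly that $\Delta^*\Delta$ has the form $R\otimes1$. In that case
$$R(z)=\sum_j(z_j-B_j)^*(z_j-B_j)+J^*J=\sum_j(z_j-B_j)(z_j-B_j)^*+II^*.\tag{5}$$

**Lemma 1.** *A $1$-datum is regular if and only if $R(z)$ is invertible for every $z\in\mathbb C^2$.*

*Proof.* If $R(z)$ is not invertible, some state of $\operatorname{End}V$ vanishes on it. Its GNS vector is a joint eigenvector of $B_1,B_2$ killed by $J^*J$. So the state vanishes on every $G_m$.

Conversely, suppose no $G_m$ is invertible. The $G_m$ increase, so by weak\* compactness one state vanishes on all of them. In its GNS representation, the closed subspace $\{\xi:J^*Jw\xi=0\text{ for all }w\}$ is nonzero and invariant under $B_1,B_2$. The operator $IJ$ vanishes on it, so $B_1,B_2$ commute there. Commuting operators have a joint approximate eigenvalue $z$ [Bu]. By (5), $R(z)$ is not invertible. ∎

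### 2.2 The Poisson equation

Fix a $D$-instanton. On $\mathbb R^4$ put $\Box=\sum\nabla_\mu^2$ and $\partial^2=\sum\partial_\mu^2$.

Adding the Grassmann connection of $1-p$ extends $\nabla$ to a unitary connection $d+\Gamma$ on $S^4\times D^N$ for which $p$ is parallel. Since $\Gamma$ is smooth at $\infty$, the derivatives of order $j$ of $\Gamma_\mu$ are $O(r^{-2-j})$.

**Lemma 2.** *(i) If $\Box u=0$ and $u\to0$ at infinity, then $u=0$.*

*(ii) Let $0<\delta<2$. Let $g$ be a smooth section of $E$ over $\mathbb R^4$ with $g=O(r^{-2-\delta})$ and $\nabla g=O(r^{-3-\delta})$. Then $\Box u=g$ has a smooth solution with $u=O(r^{-\delta})$ and $\nabla u=O(r^{-1-\delta})$.*

*Proof.* Put $\Box_s=\sum(\partial_\mu+s\Gamma_\mu)^2$ for $0\le s\le1$. For a state $\varphi$ of $D$ put $|u|_\varphi=\varphi(u^*u)^{1/2}$. Unitarity and Cauchy–Schwarz give Kato's inequality
$$\partial^2|u|_\varphi\ge-\|\Box_su\|\quad\text{wherever }|u|_\varphi>0.$$
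The function $w=(1+r^2)^{-\delta/2}$ satisfies $\partial^2w\le-\delta(2-\delta)w/(1+r^2)$. Apply the maximum principle to $|u|_\varphi-cw$ and take the supremum over $\varphi$. For $u\to0$ and $c\ge0$ this gives
$$\|\Box_su\|\le c\,\delta(2-\delta)\frac{w}{1+r^2}\quad\Longrightarrow\quad\|u\|\le cw.\tag{6}$$
The case $c=0$ proves (i).

Consider $\Box_s:C^{2,1/2}_\delta\to C^{0,1/2}_{\delta+2}$ on the usual weighted Hölder spaces of $D^N$-valued functions, where the subscript is the rate of decay. The Schauder estimates for $\partial^2$ and the interpolation inequalities hold for Banach-valued functions, by testing against linear functionals. Absorbing the lower-order terms and using (6) gives
$$\|u\|_{C^{2,1/2}_\delta}\le c\,\|\Box_su\|_{C^{0,1/2}_{\delta+2}}$$
uniformly in $s$. The Newton potential inverts $\Box_0$, so $\Box_1$ is invertible by the method of continuity. The solution is smooth by interior regularity, and $u=pu$ by uniqueness. ∎

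By applying it to finitely many generators, we may also use Lemma 2 for maps from a fixed module to $E$.

### 2.3 Harmonic spinors

A *spinor* is a row $\psi$ of two sections of $E$ over $\mathbb R^4$. Let $V(E)$ be the space of smooth spinors with
$$\sum_\mu\nabla_\mu\psi\,e_\mu=0,\qquad\psi=O(r^{-2}).$$

**Lemma 3.** *For $\psi\in V(E)$, the row $r^2\psi x$ extends smoothly over $\infty$. In particular $\psi=O(r^{-3})$. With the inner product*
$$\langle\psi,\psi'\rangle=\pi^{-2}\int_{\mathbb R^4}\operatorname{tr}\psi^*\psi',$$
*$V(E)$ is a finitely generated projective Hilbert $D$-module.*

*Proof.* We use the following standard facts about a Dirac operator on a closed spin manifold, twisted by a bundle of $D$-modules with unitary connection. Its closure is regular and self-adjoint [HPS, Theorem 2.3]. Its resolvent is compact in the Hilbert module sense [Tr, Lemma 5.2]. Its kernel consists of smooth sections [MF].

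Let $\mathcal D$ be this operator on the round $S^4$. Label the chiralities so that our equation is the flat form of $\mathcal D^-\psi=0$. The twisting curvature in the Lichnerowicz formula for $\mathcal D^-\mathcal D^+$ is a multiple of $\sum F_{\mu\nu}\otimes e_\mu^*e_\nu=0$. Hence
$$\mathcal D^-\mathcal D^+=\nabla^*\nabla+3.$$
The operator $\mathcal D^+\mathcal D^-$ has the same nonzero spectrum, so $\mathcal D^2$ has no spectrum in $(0,3)$. By functional calculus, $\ker\mathcal D=\ker\mathcal D^-$ is the range of a compact projection. It is therefore finitely generated and projective.

Put $h=2/(1+r^2)$. By conformal covariance, $\psi$ solves the flat equation if and only if $\psi_S=h^{-3/2}\psi$ solves the round one away from $\infty$. The transition function of the spinor bundle is $x/r$. So $\psi_S$ is smooth at $\infty$ if and only if $r^2\psi x$ is.

If $\psi=O(r^{-2})$, then $\psi_S=O(\operatorname{dist}(\cdot,\infty)^{-1})$, which is square integrable. Cutting $\psi_S$ off at distance $\epsilon$ from $\infty$ produces an error $O(\epsilon^2)$ in the weak Dirac equation. Thus $\psi_S\in\ker\mathcal D^*=\ker\mathcal D$. This identifies $V(E)$ with $\ker\mathcal D$.

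The flat $L^2$ product is finite on $V(E)$, and equals the round one with weight $h^{-1}\ge\frac12$. The two therefore differ by a positive invertible endomorphism. ∎

## 3. The ADHM theorem over a C\*-algebra

**Theorem 4.** *Put $P=1-\Delta R^{-1}\Delta^*$. The assignment $\mathbf a\mapsto(P,Pd)$ is an equivalence, compatible with adjoints, from regular $1$-data over $D$ to $D$-instantons. An inverse is given by $V=V(E)$, $W=E_\infty$, and*
$$\langle\psi,B_j\psi'\rangle=\pi^{-2}\int z_j\operatorname{tr}\psi^*\psi',\qquad(J\psi,I^*\psi)=-\lim_{r\to\infty}r^2\psi x.\tag{7}$$

A morphism $(g_V,g_W)$ is sent to $\operatorname{diag}(g_V,g_V,g_W)P$.

### 3.1 From data to instantons

By Lemma 1, $f=R^{-1}$ exists everywhere. The map $\Delta x^{-1}=b+ax^*/r^2$ has the same range as $\Delta$, and it is smooth and left invertible near $\infty$. So $P$ is smooth on $S^4$, with fibre $W$ at $\infty$. Also $R/r^2$ is smooth at $\infty$, with value $1$.

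We have $P\,dP=-Pb\,dx\,f\Delta^*$. Since $f$ commutes with the $e_\mu$, the curvature is
$$P\,dP\wedge dP\,P=Pbf\,(dx\wedge dx^*)\,b^*P.$$
This is self-dual.

### 3.2 From instantons to data

Let $E$ be a $D$-instanton. Put $V=V(E)$ and $W=E_\infty$, and define $K$ and $b$ as in §2.1. Define
$$\Psi(z):V\otimes\mathbb C^2\to E_z,\qquad \psi\otimes\xi\mapsto\psi(z)\xi .$$
Put $\rho=\operatorname{tr}\Psi^*\Psi$ and $\Lambda=\lim r^2\Psi x$. Then $\int\rho=\pi^2\,1_V$. By Lemma 3, $\Psi=\Lambda x^*/r^4+O(r^{-4})$, and this expansion may be differentiated.

For a constant map $Q$ into $V\otimes\mathbb C^2$ we have $\int\sum_\mu(\Psi e_\mu Q)^*(\Psi e_\mu Q)=2\pi^2Q^*Q$. Hence
$$\Psi e_\mu Q\equiv0\text{ for all }\mu\quad\Longrightarrow\quad Q=0.\tag{8}$$

**Step 1. There is a unique smooth $\sigma(z):K\to E_z$ on $\mathbb R^4$ with**
$$\Box\sigma=-4\Psi b^*,\qquad\sigma\to(0,1_W)\text{ at infinity}.\tag{9}$$

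Uniqueness is Lemma 2(i). Since $\partial^2(x^{-1})=-4x^*/r^4$, for large $r$ we have
$$\Box(p\Lambda x^{-1})+4\Psi=O(r^{-4}),\qquad \Box(p|_W)=O(r^{-3}),$$
with the corresponding bounds on derivatives. Cut these approximate solutions off near $0$. Then correct them by Lemma 2(ii), with $\delta=3/2$ and $\delta=1$ respectively. This gives $\sigma$, with
$$\sigma b=\Lambda x^{-1}+O(r^{-3/2}),\qquad\sigma|_W=1_W+O(r^{-1}),\qquad\nabla\sigma=O(r^{-2}).\tag{10}$$

**Step 2. There is a constant $a:V\otimes\mathbb C^2\to K$ such that $\Delta=a+bx$ satisfies**
$$\nabla_\mu\sigma=-\Psi e_\mu\Delta^*.\tag{11}$$

Let $\varepsilon_1,\varepsilon_2$ be the standard basis of $\mathbb C^2$. Fix $\kappa\in K$ and write $b^*\kappa=\sum_lv_l\otimes\varepsilon_l$ with $v_l\in V$. Put
$$\eta_\mu=\nabla_\mu\sigma\kappa+\Psi e_\mu x^*b^*\kappa,\qquad\psi_i=\tfrac12\sum_\mu\eta_\mu\,\varepsilon_i^*e_\mu^*.$$
Then $\eta_\mu=\sum_i\psi_ie_\mu\varepsilon_i$, and
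$$\psi_i=\tfrac12\sum_\mu(\nabla_\mu\sigma\kappa)\varepsilon_i^*e_\mu^*+\sum_l(\varepsilon_i^*x^*\varepsilon_l)\,v_l.$$
By self-duality and (9),
$$\sum_\nu\nabla_\nu\psi_i\,e_\nu=\tfrac12(\Box\sigma\kappa)\varepsilon_i^*+2\sum_lv_l\varepsilon_l\varepsilon_i^*=0.$$
By (10), $\psi_i=O(r^{-2})$. So $\psi_i\in V$. The formula $a^*\kappa=-\sum_i\psi_i\otimes\varepsilon_i$ defines a module map, and (11) holds.

**Step 3. This $\Delta$ is the matrix attached to the maps (7).**

By (11) and the Dirac equation,
$$\sum_\mu\partial_\mu(e_\mu^*\Psi^*\sigma)=-2\rho\,\Delta^*.$$
The right side is $O(r^{-5})$, so it is integrable. The flux density through the sphere of radius $r$ is $r^{-3}(r^2\Psi x)^*\sigma$. The divergence theorem gives
$$2\pi^2(0,\Lambda^*)=-2\pi^2a^*-2\Big(\int\rho\otimes x^*\Big)b^*.$$
So the two components of $a$ are $-\pi^{-2}\int\rho\otimes x$ and $-\Lambda$. This is (7). In particular (4) holds.

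**Step 4. We have $\sigma\Delta=0$, $\sigma\sigma^*=1_E$, and the ADHM equations.**

By (4), (9) and (11),
$$\Box(\sigma\Delta)=-4\Psi Y-2\Psi\sum_\mu e_\mu Y^*e_\mu=0.$$
By (10), $\sigma\Delta\to\Lambda-\Lambda=0$. Lemma 2(i) gives $\sigma\Delta=0$.

Now (11) shows that $\sigma\sigma^*-1_E$ is parallel. It tends to $0$ at infinity, so it vanishes.

Write $\Delta^*\Delta=R\otimes1+Q$ with $\operatorname{tr}Q=0$. By (4), $Q$ is constant. Differentiating $\sigma\Delta=0$ gives
$$\sigma be_\mu=\Psi e_\mu(R+Q).$$
Multiply on the right by $e_\mu^*$ and sum over $\mu$. This gives $\sigma b=\Psi R$, and hence $\Psi e_\mu Q=0$. By (8), $Q=0$. Thus (7) is a $1$-datum.

**Step 5. The datum is regular.**

Fix $z_0\in\mathbb C^2$. Since $\sigma(z)\Delta(z)=0$, we have $\sigma(z)\Delta(z_0)=\sigma(z)b\,x(z_0-z)$. So for $v\in V$ and $z\ne z_0$,
$$\|\sigma(z)b(v\otimes\varepsilon_i)\|\le|z-z_0|^{-1}\,\|R(z_0)^{1/2}v\|.\tag{12}$$
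Choose a real $\zeta\in C_c^\infty(\mathbb R^4)$ for which $H=\int\zeta\rho$ is close to $\pi^2 1_V$, hence invertible. Since $\Psi=-\frac14\Box(\sigma b)$, integration by parts gives
$$Hv=-\tfrac14\int\operatorname{tr}\big((\Box(\zeta\Psi))^*\sigma b\big)\,v.$$
The function $|z-z_0|^{-1}$ is locally integrable. So (12) gives $\|v\|\le c\|R(z_0)^{1/2}v\|$, with $c$ independent of $v$. A positive operator that is bounded below is invertible. Lemma 1 now applies.

**Step 6. The map $\sigma$ is a gauge equivalence from $(P,Pd)$ to $E$.**

By Step 4, $\sigma^*\sigma$ is a subprojection of $P$. So $P-\sigma^*\sigma$ is a norm-continuous field of projections on $\mathbb R^4$. It tends to $0$ at infinity, and a projection has norm $0$ or $1$. Hence $\sigma^*\sigma=P$.

If $u=Pu$, then $\Delta^*u=0$, and (11) gives $\nabla(\sigma u)=\sigma P\,du$. So $\sigma$ is unitary and parallel on $\mathbb R^4$.

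It is continuous at $\infty$. Away from $\infty$ it satisfies $d\sigma=\sigma\Gamma'-\Gamma\sigma$, where the extended connection forms $\Gamma,\Gamma'$ of the two instantons are smooth on $S^4$. Hence $\sigma$ is $C^1$ at $\infty$, and then smooth by induction.

A parallel map $g:E\to E'$ induces maps on $V(E)$ and $E_\infty$, and $g^*$ induces their adjoints. By (7), applied to both, these form a morphism of data. Uniqueness in (9) shows that $\sigma$ is natural.

### 3.3 Recovering the data

Start with a regular datum, and let $E=(P,Pd)$. Regard $P$ as a map $K\to E$, and put $\Psi_0=Pbf$. Then
$$\nabla_\mu P=-\Psi_0e_\mu\Delta^*,\qquad\partial_\mu f=-2fY_\mu f.\tag{13}$$
It follows that
$$\sum_\mu\nabla_\mu\Psi_0\,e_\mu=2\Psi_0Yf-2\Psi_0Yf=0,\qquad\Box P=-4\Psi_0b^*.$$
Since $Pb=-Pax^{-1}$, we have $\Psi_0=O(r^{-3})$. Thus $\iota v=\Psi_0(v\otimes\cdot)$ defines a map $\iota:V\to V(E)$. Moreover
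$$\operatorname{tr}\Psi_0^*\Psi_0=2f^2-2\sum_\nu fY_\nu fY_\nu f=-\tfrac14\partial^2f.$$
Since $\partial_rf=-2r^{-3}+O(r^{-4})$, the integral of this is $\pi^2 1_V$. So $\iota$ is an isometry. It is adjointable, so its range is complemented.

Let $\Psi,\sigma$ be the maps that §3.2 attaches to $E$, and put $\iota_K=(\iota\otimes1)\oplus1_W$. Lemma 2(i) gives $\sigma\iota_K=P$. Therefore
$$\sigma(1-\iota_K\iota_K^*)\sigma^*=1_E-1_E=0.$$
So $\sigma b$ vanishes on $(\iota V)^\perp\otimes\mathbb C^2$. By (9), so does $\Psi$. But $\Psi$ is the evaluation map, so $(\iota V)^\perp=0$ and $\iota$ is unitary.

Comparing (11) with (13) and using (8), we see that $(\iota,1_W)$ is an isomorphism of data. It is natural by its formula. This proves Theorem 4. ∎

## 4. Proof of Theorem A

Now let $D=C\otimes A_\theta$. Its fixed-point algebra under $\gamma$ is $C$. For $m\in\mathbb Z^2$ put $U^m=U_1^{m_1}U_2^{m_2}$.

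**Lemma 5.** *Let $X$ be a $D$-module with a strongly continuous action $\tau$ of $\mathbb T^2$ such that*
$$\tau_t(vd)=\tau_t(v)\gamma_t(d),\qquad \langle\tau_tv,\tau_tv'\rangle=\gamma_t\langle v,v'\rangle.$$
*Then the fixed vectors form a $C$-module $X_0$, and $X\cong X_0\otimes A_\theta$ equivariantly. A map $S$ between two such modules with $\tau_tS\tau_t^{-1}=t^mS$ equals $S_0\otimes U^m$ for a unique $C$-module map $S_0$.*

*Proof.* Multiplication $X_0\otimes A_\theta\to X$ preserves inner products. If $v$ has weight $m$, then $v(U^m)^*\in X_0$. Weight vectors span a dense subspace, so multiplication is unitary.

Approximate $1_X$ by a finite sum of operators $v\langle v',\cdot\rangle$ with $v,v'$ weight vectors, and average over the torus. Terms with different weights disappear. In the remaining terms we may replace $v,v'$ by the fixed vectors $v(U^m)^*,v'(U^m)^*$. So $1_{X_0}$ is compact, and $X_0$ is finitely generated and projective.

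Finally, $S(1\otimes U^m)^*$ is invariant, so it is induced by its restriction to the fixed vectors. ∎

**The functor.** Given four maps $\mathbf a$ over $C$, define $\hat{\mathbf a}$ on $V\otimes A_\theta$ and $W\otimes A_\theta$ by
$$\hat B_j=B_j\otimes U_j^*,\qquad\hat I=I\otimes U_1^*U_2^*,\qquad\hat J=J\otimes1.$$
Since $U_2^*U_1^*=\lambda U_1^*U_2^*$,
$$[\hat B_1,\hat B_2]+\hat I\hat J=(B_1B_2-\lambda B_2B_1+IJ)\otimes U_1^*U_2^*.$$
The left side of (2) and the operators $G_m$ are simply tensored with $1$. So $\mathbf a$ is a regular $\lambda$-datum if and only if $\hat{\mathbf a}$ is a regular $1$-datum.

Put $L=\operatorname{diag}(U_1,U_2,1)$. Direct multiplication gives
$$\Delta_{\mathbf a}=L\,\hat\Delta\,\operatorname{diag}(1,U_1^*U_2^*),\qquad P_{\mathbf a}=L\hat PL^*.\tag{14}$$
By §3.1, $P_{\mathbf a}$ is well defined and smooth on $S^4$, and its connection is self-dual. It is equivariant because the $Z_j$ are. So it is a $C$-family.

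**Full faithfulness.** By Theorem 4, every parallel map of the underlying $D$-instantons has the form
$$g=L\operatorname{diag}(g_V,g_V,g_W)L^*P_{\mathbf a}$$
for a unique morphism $(g_V,g_W):\hat{\mathbf a}\to\hat{\mathbf a}'$. The map $z\mapsto\gamma_t(g(t^{-1}z))$ corresponds to the morphism $(\gamma_t(g_V),\gamma_t(g_W))$. So $g$ is equivariant exactly when $g_V,g_W$ are invariant. By Lemma 5, this means that they come from a unique morphism $\mathbf a\to\mathbf a'$.

**Essential surjectivity.** Let $E$ be a $C$-family, viewed as a $D$-instanton. The maps $\gamma_t:E_z\to E_{tz}$ preserve the connection. We have
$$x(tz)=l_t\,x(z)\,k_t^{-1},\qquad l_t=\operatorname{diag}(t_1,t_2),\quad k_t=\operatorname{diag}(1,t_1t_2).$$
Hence the formula
$$(\tau_t\psi)(tz)=\gamma_t(\psi(z))\,l_t^{-1}$$
preserves the Dirac equation and defines an action on $V(E)$. It is strongly continuous by dominated convergence. On $E_\infty$ take $\tau_t=\gamma_t$. Both actions satisfy the hypotheses of Lemma 5.

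Substitute $tz$ for $z$ in (7). This shows that conjugation by $\tau_t$ multiplies $B_j$, $I$ and $J$ by $\bar t_j$, $\bar t_1\bar t_2$ and $1$ respectively. By Lemma 5, the datum of $E$ is $\hat{\mathbf a}$ for some $\mathbf a$ over $C$. As shown above, $\mathbf a$ is then a regular $\lambda$-datum.

By definition, $\Psi(tz)(\tau_t\otimes l_t)=\gamma_t\circ\Psi(z)$. Uniqueness in (9) gives
$$\sigma(tz)\operatorname{diag}(t_1,t_2,1)\circ\gamma_t=\gamma_t\circ\sigma(z).$$
Since $\operatorname{diag}(t_1,t_2,1)\circ\gamma_t=L^*\circ\gamma_t\circ L$, the map $\sigma L^*$ is equivariant. It is the required gauge equivalence from $P_{\mathbf a}$ to $E$.

**Rank and charge.** Let $C=\mathbb C$, $n=\dim W$ and $k=\dim V$. The fibre at $\infty$ shows that the rank is $n$.

Let $\Delta_0$ be the matrix (3) for $k$ copies of the basic datum. Then
$$\Delta_{\mathbf a}(\Delta_{\mathbf a}^*\Delta_{\mathbf a})^{-1/2}(1+r^2)^{-1/2}\Delta_0^*$$
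is an equivariant partial isometry from the range of $\Delta_0$ to that of $\Delta_{\mathbf a}$. It is smooth at $\infty$, because by (14) it equals
$$L(\hat\Delta x^{-1})(\hat R/r^2)^{-1/2}(1+r^{-2})^{-1/2}(\hat\Delta_0x^{-1})^*L^*.$$
So $[1-P_{\mathbf a}]=k[1-p_0]$ in $K_0$. Equivalently,
$$[P_{\mathbf a}]=n[1]+k([p_0]-2[1]),$$
and the charge is $k$. ∎

## 5. Proof of Theorem B

Let $\mathcal Z$ be the space of regular $\lambda$-data on $V=\mathbb C^k$ and $W=\mathbb C^n$. Theorem A gives bijections
$$\mathcal Z/U(k)\to\mathcal M^{\rm fr}_\theta(n,k),\qquad\mathcal Z/(U(k)\times U(n))\to\mathcal M_\theta(n,k).$$
They are continuous, by (3) and the formula near $\infty$ in §3.1.

The inverses are continuous too. A convergent sequence of pairs $(p,\omega)$ is a family over $C(\mathbb N\cup\{\infty\})$. By Theorem A it comes from a datum over this algebra. The bundles $V,W$ of that datum are trivial near the limit point, and in the framed case the framings trivialise $W$. So the matrices converge. Sequences suffice because the space of pairs is metrisable.

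**(a)** We follow Donaldson's argument for $\theta=0$ [Do].

In finite dimensions, regular means costable. A regular datum is also stable. Indeed, by (5) the $1$-datum $(\hat B_2^*,\hat B_1^*,\hat J^*,\hat I^*)$ has the same operators $R$ as $\hat{\mathbf a}$, up to relabelling $z$. It is regular by Lemma 1, and this says that $\mathbf a$ is stable. Thus $\mathcal Z$ is the subset of $\mathcal Y$ cut out by (2), which is the moment map equation for $U(k)$.

Suppose a matrix $\xi$ annihilates the image of the differential of (1) under the trace pairing. Then
$$B_2\xi=\lambda\xi B_2,\qquad\xi B_1=\lambda B_1\xi,\qquad J\xi=0.$$
So $\operatorname{im}\xi$ is an invariant subspace of $\ker J$, and $\xi=0$. Hence $\mathcal Y$ is a complex manifold of dimension $k^2+2nk$.

If $g\in GL_k$ fixes a point of $\mathcal Y$, then $\operatorname{im}(g-1)$ is an invariant subspace of $\ker J$. So the action is free.

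Suppose a point of $\mathcal Y$ has a limit, in the space of all quadruples, under a one-parameter subgroup with weight spaces $V_j$. Then each $V_{\ge j}$ is invariant, $\operatorname{im}I\subset V_{\ge0}$, and $V_{\ge1}\subset\ker J$. So the subgroup is trivial. By the Hilbert–Mumford criterion, the orbits are closed and the action on $\mathcal Y$ is proper.

By the Kempf–Ness theorem [KN], a closed orbit meets the zero set of the moment map in exactly one $U(k)$-orbit. Hence $\mathcal Y/GL_k$ is the Kähler quotient $\mathcal Z/U(k)$, of complex dimension $2nk$.

**(d)** First, for $n=1$ and any $\lambda$, the matrices $B_1,B_2$ are invertible at every point of $\mathcal Y$. We use the standard argument for rank one commutators. Suppose $\ker B_1\ne0$.

* If $J$ vanishes on $\ker B_1$, then (1) shows that $\ker B_1$ is $B_2$-invariant. This contradicts costability.
* Otherwise, apply (1) to some $v\in\ker B_1$ with $Jv\ne0$. This gives $\operatorname{im}I\subset\operatorname{im}B_1$. Then (1) shows that $\operatorname{im}B_1$ is $B_2$-invariant. This contradicts stability.

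The same argument applies to $B_2$. Also $I,J\ne0$, so $B_1B_2-\lambda B_2B_1$ has rank one.

Conversely, given $(X,Y)$ as in (d), write $XY-\lambda YX=-IJ$. The pair $(I,J)$ is unique up to the action of the scalars in $GL_k$. If costability or stability failed, then $XY=\lambda YX$ would hold on a subspace or quotient of some dimension $d$ with $1\le d\le k$. Taking determinants would give $\lambda^d=1$. So the quadruple lies in $\mathcal Y$. For $n=1$ the framed and unframed moduli spaces coincide, and (d) follows from (a).

**(b)** By costability, an endomorphism $(g_V,g_W)$ is determined by $g_W$. So the irreducible instantons are the points of $\mathcal M^{\rm fr}_\theta(n,k)$ with trivial stabiliser in $PU(n)$. This set is open, and its quotient is a manifold of dimension $4nk-n^2+1$.

If $n>2k$, then $(\operatorname{im}J+\operatorname{im}I^*)^\perp\ne0$ splits off as a trivial summand. If $n=1$ and $\lambda=1$, then $\mathcal Y$ is invariant under $B_1\mapsto B_1-c$ for all $c\in\mathbb C$. Since $B_1$ is always invertible, $\mathcal Y$ is empty.

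In the remaining cases we construct an irreducible instanton. Take $B_1=\operatorname{diag}(1,2,\dots,k)$. Denote the columns of $J$ by $J_i$ and the rows of $I$ by $I_i$.

* If $n=1$ and $\lambda\ne1$, take $I_i=J_i=1$.
* If $2\le n\le2k$, take orthonormal pairs $(J_i,I_i^*)$ which together span $\mathbb C^n$. After rotating each pair slightly, no $J_i$ is orthogonal to $J_1$.

Equation (1) reads $(i-\lambda j)(B_2)_{ij}=-I_iJ_j$, and it can be solved in both cases. The $B_1$-invariant subspaces are coordinate subspaces, and all $I_i,J_i$ are nonzero. So the solution lies in $\mathcal Y$.

Take a self-adjoint idempotent endomorphism of the corresponding point of $\mathcal Z$, and transport it along the $GL_k$-orbit. We obtain an idempotent $g_V$ and an orthogonal projection $g_W$ intertwining our four matrices. Since $g_V$ commutes with $B_1$, it is diagonal, with entries $\eta_i\in\{0,1\}$. Then $g_WJ_i=\eta_iJ_i$ and $g_WI_i^*=\eta_iI_i^*$. Non-orthogonality forces all $\eta_i$ to be equal, and spanning then forces $g_W$ to be scalar. So the instanton is irreducible.

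**(c)** Here $B_j=b_j$ are scalars and $J,I^*$ are vectors in $\mathbb C^2$. The equations and regularity say
$$|J|^2=|I|^2=:s>0,\qquad IJ=(\lambda-1)b_1b_2.$$
Taking the Gram matrix is a homeomorphism from pairs of vectors modulo $U(2)$ to positive semidefinite $2\times2$ matrices. So the only constraint is $s\ge|1-\lambda||b_1b_2|$, and $|1-\lambda|=2|\sin\pi\theta|$.

Equality holds exactly when $J$ and $I^*$ are proportional, that is, when the datum is reducible. Since $s>0$, equality forces $b_1b_2\ne0$. So the equality locus is a smooth boundary, and it is parametrised by $(\mathbb C^*)^2$ when $\lambda\ne1$. ∎

**Remark.** The simplest $U(1)$ instanton has $B_1=B_2=1$, $IJ=\lambda-1$ and $|I|=|J|$. One can check directly that the two columns of (3) are then orthogonal and bounded below by $|J|$. This gives a $3\times3$ projection of rank one and charge one for every $\theta\notin\mathbb Z$. For rational non-integer $\theta$, this disagrees with the statement in the arXiv version of [Pe] that there are no nontrivial rank one modules. We do not use [Pe].

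## 6. Proof of Theorem C

**(a)** Apply the automorphism $\gamma_t$ of $S^4_\theta$ to (3). The result is
$$\operatorname{diag}(t_1,t_2,1)\,\Delta_{\mathbf a'}\operatorname{diag}(1,\bar t_1\bar t_2),\qquad \mathbf a'=(\bar t_1B_1,\ \bar t_2B_2,\ \bar t_1\bar t_2I,\ J).$$
So the torus acts on $\mathcal M_\theta(2,1)$ by $(b_1,b_2,s)\mapsto(\bar t_1b_1,\bar t_2b_2,s)$. This action is free where $b_1b_2\ne0$. It therefore suffices to show that every member of the family of [LPRS] is fixed by a circle.

We recall that family [LPRS, §5]. Write $p_0=uu^*$, where $u$ is the $4\times2$ matrix of generators of $S^7_\theta$. A double cover of the torus acts on $S^7_\theta$, commuting with $SU(2)$, by
$$u\mapsto\operatorname{diag}(s_1,\bar s_1,s_2,\bar s_2)\,u.$$
The connection of the family is built from $u^*Mu$ and $u^*M\,du$, where $M$ is the hermitian $4\times4$ matrix of generators of the parameter algebra. Above the diagonal, the entries $(1,3),(2,4)$ of $M$ are multiples of a generator $g_1$ or its adjoint. The entries $(1,4),(2,3)$ are multiples of a generator $g_2$ or its adjoint. The other two vanish. Finally, $g_1g_2=\lambda g_2g_1$.

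Since $\lambda\ne1$, a \*-character $\chi$ kills $g_1$ or $g_2$. If $\chi(g_2)=0$, then $\chi(M)$ commutes with the circle $s_1=s_2$. If $\chi(g_1)=0$, it commutes with the circle $s_1=\bar s_2$. In either case $u^*\chi(M)u$ and $u^*\chi(M)\,du$ are invariant under that circle. So the gauge class is fixed by a circle in $\mathbb T^2$, and $b_1b_2=0$.

**(b)** Let $\mathcal U_m$ be the universal unital C\*-algebra generated by the entries of $m\times m$ matrices $q_V,q_W,B_1,B_2,I,J$, subject to these relations:

* $q_V,q_W$ are projections, and $B_j=q_VB_jq_V$, $I=q_VIq_W$, $J=q_WJq_V$;
* equations (1) and (2) hold;
* $B_1,B_2,I,J$ have norm at most $m$, and $G_m\ge q_V/m$.

It exists because these relations bound the generators and are preserved by direct sums of representations. It carries a tautological regular datum on the modules $q_V\mathcal U_m^m$ and $q_W\mathcal U_m^m$. Let $\mathcal E_m$ be the family that (3) attaches to this datum.

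By Theorem A, any $C$-family comes from a regular datum. For all large $m$, its modules are orthogonal summands of $C^m$ and its maps satisfy the two bounds. This defines a homomorphism $\mathcal U_m\to C$ that carries the tautological datum to the given one. Formula (3) commutes with such homomorphisms, which proves the universal property.

Finally, consider a family over a single unital C\*-algebra, with datum $(B_1,B_2,I,J)$. Every specialisation of rank two and charge one has $s\le\|J\|^2$. But $s$ is unbounded on $\mathcal M_\theta(2,1)$, so this family is not universal. ∎
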